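\documentclass[12pt]{amsart}
\usepackage{amssymb,esint}
\usepackage[textwidth=17cm,textheight=21cm,centering]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname*{osc}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title[Singular harmonic maps in arbitrary rank]{Harmonic maps with prescribed singularities in arbitrary rank: regularity at the axis via perforated domains}
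\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study harmonic maps into the space of positive definite matrices, and hence into any symmetric space of noncompact type, which stay at bounded distance from a diagonal map with logarithmic singularities on planes of codimension two. Without symmetry or energy assumptions, we prove H\"older estimates for the renormalized map and, in the case of one plane, the optimal decay of its entries. For rotationally invariant maps with integer weights we prove real analyticity, also where the planes cross.

It follows that the stationary vacuum black holes of dimension five and higher constructed by the harmonic map method are analytic across axes, corners and poles of nondegenerate horizons, up to cone singularities of constant angle. The proofs rest on uniform estimates in perforated domains, obtained from a blow-up argument and two Liouville theorems.
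\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge1$, $d\ge 2k$ and $N\ge2$ be integers, and write $z=(x,y_1,\dots,y_k)\in\R^{d-2k}\times(\R^2)^k$. We set $\rho_l:=|y_l|$, $\rho:=\min_l\rho_l$ and $\Sigma_0:=\{\rho=0\}$, a union of $k$ planes of codimension two. Let $\cP_N$ be the space of positive definite symmetric $N\times N$ matrices, with the metric $\tr((\Phi^{-1}d\Phi)^2)$. Given real diagonal matrices $W_l=\diag(w^l_1,\dots,w^l_N)$, we define
\[
D:=\rho_1^{W_1}\cdots\rho_k^{W_k},\qquad \Phi_0:=D^2 .
\]
We consider smooth maps $\Phi:B_1\setminus\Sigma_0\to\cP_N$ such that, for some $\Lambda\ge1$,
\begin{equation}\label{eq:1}
\begin{cases}
\div(\Phi^{-1}\nabla\Phi)=0, &\text{in }B_1\setminus\Sigma_0,\\
\Lambda^{-1}\Phi_0\le\Phi\le\Lambda\Phi_0, &\text{in }B_1\setminus\Sigma_0 .
\end{cases}
\end{equation}
The first line says that $\Phi$ is harmonic, and the second that it stays at bounded distance from the singular harmonic map $\Phi_0$. After a rescaling of its irreducible factors, every symmetric space of noncompact type is a totally geodesic submanifold of some $\cP_N$, with a chosen flat made of diagonal matrices (see \cite{Ebe}). So \eqref{eq:1} covers all these targets. Our goal is to describe, up to $\Sigma_0$, the renormalized map
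\[
H:=D^{-1}\Phi D^{-1},
\]
about which \eqref{eq:1} only gives $\Lambda^{-1}I\le H\le\Lambda I$.

\medskip

The problem comes from general relativity. In spacetime dimension $n+3$, the vacuum equations with symmetry $\R\times U(1)^n$ reduce to an axisymmetric harmonic map from $\R^3$ into $SL(n+1,\R)/SO(n+1)$, singular on the rotation axes \cite{Mai,HY}. Existence theorems produce a map at bounded distance from a model. This defines a metric away from the axes, and one needs a regularity theorem to extend it across them.

For $n=1$ the target is the hyperbolic plane. Regularity was proved by Weinstein \cite{Wei90,Wei92} and by Li and Tian \cite{LT92,LT93}, who also allow curved singular sets and maps without symmetry. Nguyen \cite{Ngu} treated the complex hyperbolic target of the Einstein--Maxwell equations. More recent results for the hyperbolic plane concern degenerate horizons \cite{HKWX} and gravitational instantons \cite{LS}. All these targets have rank one. In every rank, singular harmonic maps on Riemann surfaces are described by Simpson's theory \cite{Simp}, which relies on the complex structure of the domain.

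For $n\ge2$ the target has rank $n$. The maps were constructed by Khuri, Weinstein and Yamada \cite{KWY,KWY2} for $n=2$, and by Kakkat, Khuri, Rainone and Weinstein \cite{KKRW} for every $n$. These papers leave open the regularity of the maps up to the axis, and therefore the smoothness of the spacetimes, and we know of no later proof. We solve this problem at every point of the axis other than a degenerate horizon.

\subsection*{Main results}

Let $\beta_*$ be the smallest nonzero number among the $|w_i^l-w_j^l|$, with $\beta_*=\infty$ if there is none, and let $\beta^*$ be the largest. The first two theorems assume no symmetry.

\begin{teo}\label{teo:0}
Let $\alpha\in(0,1)\cap(0,\beta_*)$ and let $\Phi$ satisfy \eqref{eq:1}. Then $H\in C^{0,\alpha}(B_{1/2})$, and there is $c>0$, depending only on $d$, $N$, $\Lambda$, $\alpha$ and the $W_l$, such that $\|H\|_{C^{0,\alpha}(B_{1/2})}\le c$ and
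\begin{equation}\label{eq:holder}
|\nabla H|\le c\rho^{\alpha-1},\qquad |[W_l,H]|\le c\rho_l^\alpha,\qquad\text{in }B_{1/2}\setminus\Sigma_0 .
\end{equation}
\end{teo}

\begin{teo}\label{teo:1}
Let $k=1$, let $W=W_1=\diag(w_1,\dots,w_N)$ not be a multiple of the identity, and let
\begin{equation}\label{eq:gamma}
0<\gamma<\min\Big\{2\beta_*,\ \sqrt{1+(\beta^*)^2}-\beta^*\Big\}.
\end{equation}
There is $c>0$, depending only on $d$, $N$, $\Lambda$, $\gamma$ and $W$, such that every $\Phi$ as in \eqref{eq:1} satisfies
\[
\|\Phi_0^{-1}\Phi\|_{C^{0,\gamma}(B_{1/2})}\le c .
\]
In particular, $|H_{ij}|\le c\rho^{|w_i-w_j|}$ in $B_{1/2}$.
\end{teo}

For $W=\diag(0,\beta)$, $\beta>0$, a constant congruence of $\Phi_0$ gives a harmonic map with
\[
H=\begin{pmatrix}1+\rho^{2\beta}&\rho^\beta\\ \rho^\beta&1\end{pmatrix},\qquad
\Phi_0^{-1}\Phi=\begin{pmatrix}1+\rho^{2\beta}&\rho^{2\beta}\\ 1&1\end{pmatrix}.
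\]
Hence the decay rate of $H_{ij}$ and the thresholds $\beta_*$ and $2\beta_*$ are optimal. The second threshold in \eqref{eq:gamma} comes from the solution $\rho^{\sqrt{1+\beta^2}}\cos\theta$ of the linearized equation. With symmetry and integer weights much more is true.

\begin{teo}\label{teo:2}
Let $\Phi$ satisfy \eqref{eq:1} and depend only on $(x,\rho_1,\dots,\rho_k)$. Assume that all the differences $w_i^l-w_j^l$ are integers. Then, near the origin,
\begin{equation}\label{eq:analytic}
\Phi_{ij}=h_{ij}(x,\rho_1^2,\dots,\rho_k^2)\prod_{l=1}^k\rho_l^{2\max\{w_i^l,w_j^l\}},
\end{equation}
where the $h_{ij}$ are real analytic near $0$. In particular, $\Phi_0^{-1}\Phi$ is a real analytic function of $(x,\rho_1^2,\dots,\rho_k^2)$.
\end{teo}

The method comes from Fioravanti's work \cite{Fio} on the Dirichlet problem for the weight $|y|^a$ on a plane of codimension $n$, with $a+n\in(0,2)$. There, a tube $\Sigma_\e$ around the plane is removed, so that classical estimates apply. The constants are then shown not to depend on $\e$, by a blow-up argument in the style of Simon \cite{Sim} and a Liouville theorem. See also \cite{SV} for magnetic operators.

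The link with \eqref{eq:1} is the following. Let $k=1$ and $\beta=|w_i-w_j|>0$. To first order, $u=\rho^\beta H_{ij}$ solves $\div(|y|^{-2\beta}\nabla u)=0$ and vanishes on $\Sigma_0$. This is the problem of \cite{Fio} with $n=2$ and $a=-2\beta$.

We cannot use the results of \cite{Fio} directly. Our equations form a nonlinear system, and black holes correspond to $\beta=1,2$, outside the range treated there. Moreover, the entries with $w_i=w_j$ do not see $\Sigma_0$, so we cannot prescribe them on the tube. We therefore keep the map fixed and estimate a seminorm whose base points lie in the perforated domain. The inside of the tube is controlled by a subharmonic function. The amplitude of the blow-up sequence may or may not vanish, so two Liouville theorems are needed.

\begin{teo}\label{teo:liouville}
Let $k\ge0$, with $\Sigma_0=\emptyset$ if $k=0$.
\begin{itemize}
\item[i)] If $\Phi$ satisfies \eqref{eq:1} in $\R^d\setminus\Sigma_0$, then $H$ is a constant matrix commuting with every $W_l$.
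\item[ii)] Let $v$ be a matrix-valued solution to $\Delta v=\sum_l\rho_l^{-2}[W_l,[W_l,v]]$ in $\R^d\setminus\Sigma_0$, with $|v|\le c(1+|z|)^\alpha$ for some $\alpha\in(0,1)\cap(0,\beta_*)$. Then $v$ is a constant matrix commuting with every $W_l$.
\end{itemize}
\end{teo}

Three other known ideas enter the proofs. The function $\sigma_C$ of Lemma \ref{lem:sigma} is Donaldson's \cite{Don}. The use of a bounded subharmonic function to make the scaled energy small goes back to \cite{HJW,GG}. The change of unknown in Section \ref{s:analytic} is suggested by the relation between axisymmetric gravity and self-dual Yang--Mills fields \cite{Wit,War}.

Finally, in Corollary \ref{cor:bh} we deduce that the spacetime metric is analytic across axes, corners and poles, up to cone singularities of constant angle. We do not address whether the angles can equal $2\pi$, nor do we treat curved singular sets.

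\subsection*{Structure of the paper}

Section \ref{s:setting} contains the equation for $H$ and the basic estimates. Theorem \ref{teo:liouville} is proved in Section \ref{s:liouville}. Theorems \ref{teo:0}, \ref{teo:1} and \ref{teo:2} are proved in Sections \ref{s:holder}, \ref{s:ratio} and \ref{s:analytic}. Section \ref{s:bh} gives the application to black holes.

\section{Setting and preliminary results}\label{s:setting}

We write $\Sigma_\e:=\{\rho\le\e\}$. Matrices carry the Hilbert--Schmidt norm, and the product of two vectors of matrices is summed over the components. Unless stated otherwise, $c$ depends only on $d$, $N$, $\Lambda$, the $W_l$ and the exponents under consideration.

\subsection{The renormalized equation}

Let $M:=D^{-1}\nabla D=\sum_lW_l\nabla\log\rho_l$ and
\[
\cD v:=\nabla v+[M,v],\qquad \cL v:=\Delta v-[M,[M,v]].
\]
The vectors $\nabla\rho_l$ are orthonormal, so
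\[
|[M,v]|^2=\sum_l\frac{|[W_l,v]|^2}{\rho_l^2},\qquad
(\cL v)_{ij}=\Delta v_{ij}-\sum_l\frac{(w_i^l-w_j^l)^2}{\rho_l^2}\,v_{ij}.
\]

\begin{lem}\label{lem:eq}
Away from $\Sigma_0$, the map $\Phi=DHD$ is harmonic if and only if
\begin{equation}\label{eq:H}
\cL H=(\cD H)^TH^{-1}\cD H .
\end{equation}
In this case $H^{-1}$ solves \eqref{eq:H} with $-W_l$ in place of $W_l$. If also $H\le\Lambda I$, then
\begin{equation}\label{eq:trace}
\Delta\tr H\ge\Lambda^{-1}\big(|\nabla H|^2+|[M,H]|^2\big).
\end{equation}
\end{lem}

\begin{proof}
Let $P=\cD H$. Then
\begin{equation}\label{eq:grad}
D^{-1}(\nabla\Phi)D^{-1}=P+2HM=P^T+2MH .
\end{equation}
Using this and $\div M=0$, we compute
\begin{align*}
D^{-1}(\Delta\Phi)D^{-1}&=\Delta H+2M\nabla H+2\nabla H\,M+[M,[M,H]]+4MHM,\\
D^{-1}(\nabla\Phi\,\Phi^{-1}\nabla\Phi)D^{-1}&=(P^TH^{-1}+2M)(P+2HM)\\
&=P^TH^{-1}P+2M\nabla H+2\nabla H\,M+2[M,[M,H]]+4MHM .
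\end{align*}
The map is harmonic exactly when the two left-hand sides agree, which is \eqref{eq:H}. The second claim holds because $\Phi^{-1}=D^{-1}H^{-1}D^{-1}$ is harmonic too. For \eqref{eq:trace}, take the trace in \eqref{eq:H}, and note that $\nabla H$ is symmetric while $[M,H]$ is antisymmetric.
\end{proof}

From now on, a \emph{solution} is a smooth symmetric $H$ satisfying \eqref{eq:H} and $\Lambda^{-1}I\le H\le\Lambda I$ away from $\Sigma_0$. Equation \eqref{eq:H} is invariant under translations and dilations, provided the planes are moved accordingly.

\subsection{Interior estimates}

\begin{lem}\label{lem:interior}
Let $H$ be a solution in a ball $B_{4r}(z_0)$ which does not meet $\Sigma_0$. Then $r|\nabla H|\le c$ in $B_{2r}(z_0)$, and
\[
r\sup_{B_r(z_0)}|\nabla H|\le c\Big(\osc_{B_{2r}(z_0)}H+r\sup_{B_{2r}(z_0)}|[M,H]|\Big).
\]
\end{lem}

\begin{proof}
By scaling let $r=1$. In $B_3(z_0)$ we have $|M|\le c$, so $\Phi(B_3(z_0))$ has diameter at most $c$. Since $\cP_N$ is a Hadamard manifold, $|d\Phi|^2$ is subharmonic by the Bochner formula, and $\Delta\dist^2(\Phi,\Phi(z_0))\ge2|d\Phi|^2$. The second inequality bounds $\int_{B_{5/2}(z_0)}|d\Phi|^2$, and the first then gives $|d\Phi|\le c$ in $B_2(z_0)$. By \eqref{eq:grad}, $|\nabla H|\le c$ there.

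Consequently \eqref{eq:H} yields $|\Delta H|\le c(|\nabla H|+|[M,H]|)$ in $B_2(z_0)$. The second claim follows from the interior gradient estimate for the Poisson equation, absorbing the gradient term in the usual way.
\end{proof}

\subsection{Subharmonic functions}

The set $\Sigma_0$ is closed and polar. Hence locally bounded harmonic or subharmonic functions extend across it with the same property \cite[Chapter 5]{AG}. In particular, if $u\ge0$ is bounded and $\Delta u\ge-\eta$ in $B_{2R}\setminus\Sigma_0$ for a constant $\eta\ge0$, then
\begin{equation}\label{eq:mean}
\sup_{B_R\setminus\Sigma_0}u\le c\Big(\fint_{B_{2R}}u\,dz+\eta R^2\Big).
\end{equation}

\begin{lem}\label{lem:sigma}
Let $H$ be a solution and let $C$ be a constant symmetric matrix with $(2\Lambda)^{-1}I\le C\le2\Lambda I$. Set $\sigma_C:=\tr(C^{-1}H+CH^{-1})-2N$. Then $c^{-1}|H-C|^2\le\sigma_C\le c|H-C|^2$ and
\[
\Delta\sigma_C\ge-c\sum_l\rho_l^{-2}|[W_l,C]|\,\big(|H-C|+|[W_l,C]|\big).
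\]
\end{lem}

\begin{proof}
We have $\sigma_C=\sum_i(\lambda_i+\lambda_i^{-1}-2)$, where the $\lambda_i$ are the eigenvalues of $C^{-1/2}HC^{-1/2}$. This gives the first claim. The right-hand side of \eqref{eq:H} is positive semidefinite, so
\[
\Delta\tr(C^{-1}H)\ge\tr\big(C^{-1}[M,[M,H]]\big)=-\sum_l\rho_l^{-2}\tr\big([W_l,C^{-1}][W_l,H]\big).
\]
Here $|[W_l,C^{-1}]|\le c|[W_l,C]|$ and $|[W_l,H]|\le|[W_l,C]|+c|H-C|$. The term $\tr(CH^{-1})$ is estimated in the same way, using the equation for $H^{-1}$.
\end{proof}

\subsection{A barrier in perforated domains}

\begin{lem}\label{lem:barrier}
Let $0<\gamma<\beta$, $A\ge0$, $0<r<R\le1$ and $l\in\{1,\dots,k\}$. Let $u\ge0$ be bounded and continuous in $B_R\setminus\Sigma_0$. Suppose that, on the set $\{u>0\}$, it is of class $C^2$ and
\[
\Delta u\ge\beta^2\rho_l^{-2}u-A\rho_l^{\gamma-2}.
\]
Then $u\le c(A+\sup u)\rho_l^\gamma$ in $B_r\setminus\Sigma_0$, with $c=c(d,\beta,\gamma,R-r)$.
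\end{lem}

\begin{proof}
We may assume $A+\sup u\le1$. Write $z=(\xi,y_l)$, let $s=(R-r)/4$, and fix $z_0\in B_r\setminus\Sigma_0$ with first component $\xi_0$. If $\rho_l(z_0)\ge s$ there is nothing to prove. Otherwise $z_0$ lies in $Q=\{|\xi-\xi_0|<s,\ \rho_l<s\}\Subset B_R$. Take an integer $p\ge\gamma/2$ and set, in $Q\setminus\Sigma_\e$,
\[
\Psi:=c_0\rho_l^\gamma+s^{-2p}|\xi-\xi_0|^{2p}+\sum_{l'=1}^k\frac{\log\rho_{l'}}{\log\e}.
\]
The last sum is nonnegative and harmonic, and it is at least $1$ on $\partial\Sigma_\e$. So $\Psi\ge u$ on $\partial(Q\setminus\Sigma_\e)$ if $c_0s^\gamma\ge1$. Moreover,
\[
\Delta\Psi-\beta^2\rho_l^{-2}\Psi\le-c_0(\beta^2-\gamma^2)\rho_l^{\gamma-2}
+s^{-2p}|\xi-\xi_0|^{2p-2}\big(c-\beta^2\rho_l^{-2}|\xi-\xi_0|^2\big).
\]
The last term is positive only where $|\xi-\xi_0|\le c\rho_l$, and there it is at most $c\rho_l^{\gamma-2}$. For $c_0$ large, independently of $\e$, the right-hand side is therefore at most $-\rho_l^{\gamma-2}$. Then $u-\Psi$ has no positive interior maximum, so $u(z_0)\le\Psi(z_0)$. We conclude by letting $\e\to0$.
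\end{proof}

\section{Liouville theorems}\label{s:liouville}

\begin{proof}[Proof of Theorem \ref{teo:liouville}]
i) By \eqref{eq:trace}, $\tr H$ extends to a bounded subharmonic function in $\R^d$. Its mean $m(R)$ over $\partial B_R$ is nondecreasing and bounded, and
\[
R^{2-d}\int_{B_R\setminus\Sigma_0}\big(|\nabla H|^2+|[M,H]|^2\big)dz\le c\big(m(2R)-m(R)\big)\to0,\qquad\text{as }R\to\infty .
\]
Since $H$ is bounded and $\Sigma_0$ has codimension two, $H$ belongs to $W^{1,2}_{\rm loc}(\R^d)$. Let $H_R$ be its average over $B_R$. The Poincar\'e inequality and the bound $\rho_l\le R$ in $B_R$ give
\[
\fint_{B_R}|H-H_R|^2dz+\sum_l|[W_l,H_R]|^2\to0 .
\]
Along a sequence $R\to\infty$ we have $H_R\to C$, where $\Lambda^{-1}I\le C\le\Lambda I$ and $C$ commutes with every $W_l$. By Lemma \ref{lem:sigma}, $\sigma_C$ is subharmonic, and its averages over $B_R$ tend to zero along this sequence. By \eqref{eq:mean}, $\sigma_C\equiv0$, that is, $H\equiv C$.

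\smallskip

ii) Fix $i,j$. If $w_i^l=w_j^l$ for all $l$, then $v_{ij}$ extends to an entire harmonic function of sublinear growth, so it is constant. Otherwise $\beta:=|w_i^l-w_j^l|>\alpha$ for some $l$. Choose $\gamma\in(\alpha,\beta)$ and apply Lemma \ref{lem:barrier}, with $A=0$, to $R^{-\alpha}|v_{ij}(R\,\cdot)|$. We obtain $|v_{ij}|\le cR^{\alpha-\gamma}\rho_l^\gamma$ in $B_{R/2}\setminus\Sigma_0$ for every $R\ge1$. Hence $v_{ij}\equiv0$.
\end{proof}

\section{H\"older estimates}\label{s:holder}

We derive Theorem \ref{teo:0} from an estimate on the perforated ball which is uniform in $\e$. For $z_0\in B_{3/4}\setminus\Sigma_0$ and $0<r\le1/4$, let
\[
\omega(z_0,r):=\sup_{B_r(z_0)\setminus\Sigma_0}|H-H(z_0)|+\sum_{l:\ \rho_l(z_0)\le r}|[W_l,H(z_0)]| .
\]

\begin{teo}\label{teo:eps}
Let $\alpha\in(0,1)\cap(0,\beta_*)$. There is $c>0$ such that, for every solution $H$ in $B_1$ and every $\e\in(0,1/4)$,
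\[
L_\e(H):=\sup\big\{r^{-\alpha}\omega(z_0,r):\ z_0\in B_{3/4}\setminus\Sigma_\e,\ 0<r\le1/4\big\}\le c .
\]
\end{teo}

\begin{proof}
We always have $\omega\le c$, and Lemma \ref{lem:interior} gives $\omega(z_0,r)\le cr/\e$ for $r\le\e/4$. So $L_\e(H)$ is finite.

\step{Step 1. The blow-up sequence.}
Suppose that $L_m:=L_{\e_m}(H_m)\to\infty$ for some $\e_m$ and some solutions $H_m$. Choose $z_m\in B_{3/4}\setminus\Sigma_{\e_m}$ and $r_m$ such that
\[
t_m:=\omega_m(z_m,r_m)\ge\tfrac12L_mr_m^\alpha .
\]
Since $t_m\le c$, we have $r_m\to0$. By the definition of $L_m$,
\begin{equation}\label{eq:growth}
\omega_m(z_m,Rr_m)\le2t_mR^\alpha,\qquad\text{for }1\le R\le1/(4r_m).
\end{equation}
Let $s_{l,m}:=\rho_l(z_m)/r_m$. For large $m$ and every $l$,
\begin{equation}\label{eq:comm}
|[W_l,H_m(z_m)]|\le ct_m(1+s_{l,m})^\alpha .
\end{equation}
Indeed, if $\rho_l(z_m)\le1/4$ this is \eqref{eq:growth} with $R=\max\{1,s_{l,m}\}$. Otherwise $t_ms_{l,m}^\alpha\ge L_m4^{-\alpha}/2\ge1$, while the left-hand side is bounded.

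After passing to a subsequence, there is a possibly empty set $E\subset\{1,\dots,k\}$ such that $s_{l,m}$ is bounded for $l\in E$ and tends to infinity for $l\notin E$. In the rest of the proof, constants may depend on the sequence but not on $m$. Let $\tilde z_m$ be obtained from $z_m$ by setting $y_l=0$ for $l\in E$. Then $|\tilde z_m-z_m|\le R_0r_m$ for some $R_0$. We define
\[
G_m(z):=H_m(\tilde z_m+r_mz),\qquad \Sigma^E:=\bigcup_{l\in E}\{y_l=0\}.
\]
On any fixed ball and for large $m$, $G_m$ is a solution away from $\Sigma^E$. In its equation, $\rho_l$ is unchanged for $l\in E$, and is replaced by a function at least $s_{l,m}/2$ for $l\notin E$. We write $M_m$ for the corresponding field $M$.

Let $C_m$ be obtained from $H_m(z_m)$ by replacing with zero the entries $(i,j)$ such that $w_i^l\ne w_j^l$ for some $l\in E$. This is a block diagonal part of $H_m(z_m)$. So $\Lambda^{-1}I\le C_m\le\Lambda I$, and $C_m$ commutes with $W_l$ for $l\in E$. By \eqref{eq:comm}, $|C_m-H_m(z_m)|\le ct_m$. Setting $v_m:=(G_m-C_m)/t_m$, we get from \eqref{eq:growth} and \eqref{eq:comm}
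\begin{equation}\label{eq:vm}
|v_m(z)|\le c(1+|z|)^\alpha\quad\text{for }|z|\le\frac1{8r_m},\qquad
|[W_l,C_m]|\le ct_ms_{l,m}^\alpha\quad\text{for }l\notin E .
\end{equation}

\step{Step 2. The limit is constant.}
On compact subsets of $\R^d\setminus\Sigma^E$, \eqref{eq:vm} and $\alpha<1$ give $[M_m,G_m]=O(t_m)$. By Lemma \ref{lem:interior}, $\nabla G_m=O(t_m)$ as well. Dividing \eqref{eq:H} by $t_m$, we find on these sets
\[
\Delta v_m-\sum_{l\in E}\rho_l^{-2}[W_l,[W_l,v_m]]=O(t_m)+\sum_{l\notin E}O(s_{l,m}^{\alpha-2}).
\]
Along a subsequence, $v_m\to v$ in $C^1_{\rm loc}(\R^d\setminus\Sigma^E)$, $C_m\to C_\infty$ and $t_m\to t\ge0$. There are two cases.

\smallskip
\textbf{Case 1:} $t=0$. Then $v$ satisfies the assumptions of Theorem \ref{teo:liouville} ii) for the planes indexed by $E$.

\smallskip
\textbf{Case 2:} $t>0$. Then $G_m\to C_\infty+tv$, which solves \eqref{eq:H} in $\R^d\setminus\Sigma^E$ for the planes indexed by $E$. It is smooth by elliptic regularity and lies between $\Lambda^{-1}I$ and $\Lambda I$, so Theorem \ref{teo:liouville} i) applies.

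\smallskip
In both cases, $v$ is a constant symmetric matrix which commutes with $W_l$ for $l\in E$.

\step{Step 3. Convergence inside the tubes.}
Let $\hat C_m:=C_m+t_mv$. In both cases $(2\Lambda)^{-1}I\le\hat C_m\le2\Lambda I$ for large $m$. Let $u_m:=t_m^{-2}\sigma_{\hat C_m}$, computed for $G_m$, and let $R_1=R_0+1$. By Lemma \ref{lem:sigma}, $u_m$ is comparable to $|v_m-v|^2$. Thus it is uniformly bounded in $B_{2R_1}\setminus\Sigma^E$ and tends to zero pointwise there. The same lemma and \eqref{eq:vm} give
\[
\Delta u_m\ge-c\sum_{l\notin E}s_{l,m}^{2\alpha-2}=-o(1),\qquad\text{in }B_{2R_1}\setminus\Sigma^E .
\]
By \eqref{eq:mean}, $v_m\to v$ uniformly in $B_{R_1}\setminus\Sigma^E$.

This means that $H_m-\hat C_m=o(t_m)$ uniformly in $B_{r_m}(z_m)\setminus\Sigma_0$. For large $m$, the sum in $\omega_m(z_m,r_m)$ involves only indices $l\in E$, for which $[W_l,\hat C_m]=0$. Hence $t_m=\omega_m(z_m,r_m)=o(t_m)$, a contradiction.
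\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:0}]
Letting $\e\to0$ in Theorem \ref{teo:eps}, we obtain
\[
|H(z)-H(z_0)|\le c|z-z_0|^\alpha,\qquad |[W_l,H(z_0)]|\le c\rho_l(z_0)^\alpha,
\]
for all $z,z_0\in B_{3/4}\setminus\Sigma_0$. In particular $|[M,H]|\le c\rho^{\alpha-1}$. The gradient bound follows from Lemma \ref{lem:interior} with $r=\rho(z_0)/16$.
\end{proof}

The same proof works in any ball $B_R$ with $R<1$, with $c$ depending also on $R$.

\section{Optimal decay and estimates for the quotient}\label{s:ratio}

In this section $k=1$, $(\rho,\theta)$ are polar coordinates for $y=y_1$, and $\beta_{ij}:=|w_i-w_j|$. We fix $\alpha$ as in Theorem \ref{teo:0}, so that $\rho|\cD H|\le c\rho^\alpha$. We first prove decay with an arbitrarily small loss, and then remove the loss by means of the conservation law in \eqref{eq:1}.

\begin{lem}\label{lem:decay}
Let $\tau\in(0,1)$ and $0<\kappa<\sqrt{1+(\beta^*)^2}-\beta^*$. Let $v$ be one of $H$, $H^{-1}$, $\partial_{x_p}H$, and set $\kappa_v=0$; or let $v=\partial_\theta H$, and set $\kappa_v=\kappa$. Then
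\begin{equation}\label{eq:decay}
|v_{ij}|+\rho|\nabla v_{ij}|\le c\rho^{\tau\beta_{ij}+\kappa_v},\qquad\text{in }B_{3/4}\setminus\Sigma_0 .
\end{equation}
\end{lem}

\begin{proof}
We say that $v$ has property $(P_s)$ if \eqref{eq:decay} holds with the exponents
\[
e_{ij}(s):=\min\{\tau\beta_{ij}+\kappa_v,\ s\}.
\]
We prove $(P_0)$, and that $(P_s)$ in a ball centered at $0$ implies $(P_{s+\alpha})$ in any smaller one. Finitely many iterations then give the lemma.

\step{Step 1. The linear estimate.}
We claim that $(P_{s+\alpha})$ follows from $(P_0)$ and
\begin{equation}\label{eq:source}
\rho^2|(\cL v)_{ij}|\le c\rho^{e_{ij}(s+\alpha)} .
\end{equation}
Write $e=e_{ij}(s+\alpha)$. If $e=0$ there is nothing to prove. If $e>0$ and $\kappa_v=0$, then $e<\beta_{ij}$, and Lemma \ref{lem:barrier} gives $|v_{ij}|\le c\rho^e$.

If $v=\partial_\theta H$, let $u:=(\fint_0^{2\pi}v_{ij}^2\,d\theta)^{1/2}$. Since $v_{ij}$ has zero mean in $\theta$, the Cauchy--Schwarz and Wirtinger inequalities give, where $u>0$,
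\[
u\Delta u\ge\fint_0^{2\pi}\big(v_{ij}\Delta v_{ij}+\rho^{-2}(\partial_\theta v_{ij})^2\big)d\theta
\ge(1+\beta_{ij}^2)\rho^{-2}u^2-c\rho^{e-2}u .
\]
The function $\sqrt{1+\beta^2}-\beta$ is decreasing, so $e<(1+\beta_{ij}^2)^{1/2}$. Lemma \ref{lem:barrier} gives $u\le c\rho^e$.

In both cases, the claim follows from interior estimates for the scalar equation of $v_{ij}$, on balls of radius comparable to $\rho$.

\step{Step 2. Decay of $H$ and $H^{-1}$.}
Both have property $(P_0)$. Suppose that both have $(P_s)$. By \eqref{eq:H}, $\rho^2(\cL H)_{ij}$ is a sum of products
\[
\rho(\cD H)_{pi}\ (H^{-1})_{pq}\ \rho(\cD H)_{qj}.
\]
If $\tau\beta_{pi}$, $\tau\beta_{pq}$ and $\tau\beta_{qj}$ are all at most $s$, the product is $O(\rho^{\tau\beta_{ij}})$ by the triangle inequality. Otherwise one factor is $O(\rho^s)$. Among the other two, one is an entry of $\rho\cD H$, hence $O(\rho^\alpha)$, and the last is bounded. So \eqref{eq:source} holds for $H$. It holds for $H^{-1}$ by the same argument with $-W$ in place of $W$. This proves \eqref{eq:decay} for $H$ and $H^{-1}$, in any ball $B_R$ with $R<1$.

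\step{Step 3. Decay of the derivatives.}
Let $v=\partial_{x_p}H$ or $v=\partial_\theta H$. Differentiating \eqref{eq:H}, we get
\begin{equation}\label{eq:lin}
\cL v=(\cD v)^TH^{-1}\cD H+(\cD H)^TH^{-1}\cD v-(\cD H)^TH^{-1}vH^{-1}\cD H .
\end{equation}
By \eqref{eq:holder}, $\partial_\theta H$ is bounded. To bound $\partial_{x_p}H$, consider $u_h(z):=\dist^2(\Phi(z+he_{x_p}),\Phi(z))$. The squared distance between two harmonic maps into a Hadamard manifold is subharmonic \cite{SY}. Since $D$ does not depend on $x$ and acts by isometries, $u_h$ is bounded and comparable to $|H(z+he_{x_p})-H(z)|^2$. By \eqref{eq:holder}, $\nabla H\in L^2_{\rm loc}(B_1)$, so the local integrals of $u_h$ are at most $ch^2$. The mean value inequality gives $u_h\le ch^2$ locally, and therefore $|\partial_{x_p}H|\le c$.

By \eqref{eq:lin}, $|\Delta v|\le c(\rho^{-1}|\nabla v|+\rho^{-2}|v|)$. So $\rho|\nabla v|\le c$ by interior estimates, and $(P_0)$ holds.

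Assume $(P_s)$. By \eqref{eq:lin}, $\rho^2(\cL v)_{ij}$ is a sum of products along chains of indices from $i$ to $j$. Each product has exactly one factor from $v$ or $\rho\cD v$, and at least one from $\rho\cD H$. All factors except the one involving $v$ decay as in Step 2. If the exponent of that one is $\tau\beta_{pq}+\kappa_v$, the product is $O(\rho^{\tau\beta_{ij}+\kappa_v})$. If its exponent is $s$, the product is $O(\rho^{s+\alpha})$. Thus \eqref{eq:source} holds, and Step 1 gives $(P_{s+\alpha})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:1}]
Choose $\kappa>\gamma$ as in Lemma \ref{lem:decay}. Choose $\tau$ so that $\delta:=(1-\tau)\beta^*$ satisfies $2\delta\le\kappa-\gamma$ and $\delta<2\beta_*$. We work in $\{|x|<1/2,\ 0<\rho\le1/2\}\subset B_{3/4}$. Let
\[
S:=\Phi_0^{-1}\Phi=D^{-1}HD,\qquad J:=\Phi^{-1}\nabla\Phi=2M+D^{-1}H^{-1}(\cD H)D,\qquad K:=\rho J_\rho,
\]
where the formula for $J$ comes from \eqref{eq:grad}.

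Bounds of the form $|A_{ij}|\le c\rho^{\tau\beta_{ij}+\kappa'}$ are preserved under multiplication by matrices satisfying them with $\kappa'=0$. They also imply $|D^{-1}AD|\le c\rho^{\kappa'-\delta}$. So Lemma \ref{lem:decay} gives
\begin{equation}\label{eq:S}
|S|+|K|+|\nabla_xS|+\rho|\div_xJ_x|\le c\rho^{-\delta},\qquad
|\partial_\theta S|+|\partial_\theta K|\le c\rho^{\kappa-\delta}.
\end{equation}

\step{Step 1. The residue of the current.}
Let $\bar K$ be the mean of $K$ in $\theta$. Averaging the equation $\div J=0$ in $\theta$ and using \eqref{eq:S}, we get $|\partial_\rho\bar K|\le c\rho^{-\delta}$. Hence $\bar K$ has a bounded limit $K_0(x)$ as $\rho\to0$. Since $\kappa<1$,
\[
|K-K_0(x)|\le c\rho^{\kappa-\delta}.
\]
If $w_j\ge w_i$, then $|(K-2W)_{ij}|\le c\rho^{w_j-w_i+\alpha}\to0$. Thus $K_0$ is block triangular, and its diagonal blocks are the distinct scalar blocks of $2W$. It follows that $K_0=2TWT^{-1}$ for a block triangular unipotent matrix $T=T(x)$. The entries of $T$ and $T^{-1}$ are polynomials in those of $K_0$, so they are bounded.

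\step{Step 2. The radial equation.}
We have $\rho\partial_\rho S=SK-2WS$. So $Y:=ST$ satisfies $|Y|\le c\rho^{-\delta}$ and, since $\kappa-2\delta\ge\gamma$,
\[
\rho\partial_\rho Y_{ij}=2(w_j-w_i)Y_{ij}+O(\rho^\gamma).
\]
If $w_j<w_i$, then $\rho^{2\beta_{ij}}Y_{ij}\to0$ as $\rho\to0$, and integrating from $0$ gives $Y_{ij}=O(\rho^\gamma)$. If $w_j>w_i$, integrating from $1/2$ gives the same bound, because $\gamma<2\beta_{ij}$. Therefore $\rho\partial_\rho Y_{ij}=O(\rho^\gamma)$ for all $i,j$, and $|\partial_\rho S|\le c\rho^{\gamma-1}$.

Together with \eqref{eq:S}, this yields $|\nabla S|\le c\rho^{\gamma-1}$. Since $S$ is bounded on $\{\rho=1/2\}$, the H\"older estimate follows. The last claim holds because $H_{ij}=\rho^{w_i-w_j}S_{ij}=\rho^{w_j-w_i}S_{ji}$.
\end{proof}

\section{Analyticity of rotationally invariant maps}\label{s:analytic}

\begin{proof}[Proof of Theorem \ref{teo:2}]
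Identify $y_l$ with $\zeta_l=\rho_le^{\ii\theta_l}\in\mathbb C$, let $\Theta:=\sum_l\theta_lW_l$, and set
\[
\tilde H:=e^{-\ii\Theta}He^{\ii\Theta}.
\]
The differences of the weights are integers, so $\tilde H$ is single valued. It is Hermitian, and $\Lambda^{-1}I\le\tilde H\le\Lambda I$.

Since $H$ does not depend on the angles, $[W_l,\tilde H]=\ii\partial_{\theta_l}\tilde H$. So conjugation by $e^{\ii\Theta}$ turns $\cL H$ into $\Delta\tilde H$. It turns the $\rho_l$-components of $\cD H$ and $(\cD H)^T$ into
\[
\Big(\partial_{\rho_l}+\frac{\ii}{\rho_l}\partial_{\theta_l}\Big)\tilde H=2e^{-\ii\theta_l}\partial_{\bar\zeta_l}\tilde H,\qquad
\Big(\partial_{\rho_l}-\frac{\ii}{\rho_l}\partial_{\theta_l}\Big)\tilde H=2e^{\ii\theta_l}\partial_{\zeta_l}\tilde H,
\]
respectively, while the angular components vanish. Hence, away from $\Sigma_0$,
\begin{equation}\label{eq:tilde}
\Delta\tilde H=\sum_p\partial_{x_p}\tilde H\,\tilde H^{-1}\partial_{x_p}\tilde H+4\sum_l\partial_{\zeta_l}\tilde H\,\tilde H^{-1}\partial_{\bar\zeta_l}\tilde H .
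\end{equation}
This system has no singular coefficients.

Now $\beta_*\ge1$, so Theorem \ref{teo:0} holds for every $\alpha<1$ and gives $|\nabla\tilde H|\le c\rho^{\alpha-1}$. The right-hand side of \eqref{eq:tilde} is then $O(\rho^{2\alpha-2})$ for every $\alpha<1$, so it belongs to $L^q(B_{1/2})$ for every $q<\infty$. Subtracting its Newtonian potential from $\tilde H$ leaves a bounded function which is harmonic away from $\Sigma_0$, hence in all of $B_{1/2}$. So $\tilde H\in W^{2,q}_{\rm loc}(B_{1/2})$, and \eqref{eq:tilde} holds across $\Sigma_0$. By Schauder theory $\tilde H$ is smooth. Smooth solutions to analytic elliptic systems are real analytic \cite{Mor}, so $\tilde H$ is real analytic.

Expand $\tilde H_{ij}$ at the origin in powers of $x$, $\zeta_l$ and $\bar\zeta_l$. Because of its dependence on the angles, a monomial containing $\zeta_l^{a}\bar\zeta_l^{b}$ can occur only if $b-a=w_i^l-w_j^l$. Setting all the angles equal to zero, we obtain
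\[
H_{ij}=h_{ij}(x,\rho_1^2,\dots,\rho_k^2)\prod_l\rho_l^{|w_i^l-w_j^l|},
\]
with $h_{ij}$ analytic. This is \eqref{eq:analytic}.
\end{proof}

\section{Regularity of stationary black holes}\label{s:bh}

We first recall the reduction of the vacuum equations \cite{Mai,HY,KWY,KKRW}. On the half-plane $\{(r,x):r>0\}$, the metric of dimension $n+3$ is written as
\begin{equation}\label{eq:g}
g=f^{-1}e^{2\nu}(dr^2+dx^2)-f^{-1}r^2dt^2+\sum_{i,j=1}^nF_{ij}(d\phi^i+b^idt)(d\phi^j+b^jdt),
\end{equation}
where $f=\det F$. Given the twist potentials $\chi=(\chi_1,\dots,\chi_n)^T$, one sets
\[
\Phi=\begin{pmatrix}f^{-1}&-f^{-1}\chi^T\\-f^{-1}\chi&F+f^{-1}\chi\chi^T\end{pmatrix},\qquad J=\Phi^{-1}d\Phi,
\]
with indices $0,\dots,n$. The vacuum equations state that $\partial_r(rJ_r)+r\partial_xJ_x=0$, and that $b$ and $\nu$ are primitives of the closed forms
\begin{equation}\label{eq:quad}
db^i=\pm r(J_r\,dx-J_x\,dr)_{i0},\qquad
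d\nu=\frac r8\tr(J_r^2-J_x^2)\,dr+\frac r4\tr(J_rJ_x)\,dx .
\end{equation}
The sign depends on the orientation.

The line $\{r=0\}$ is divided into axis rods and horizon rods. Two axis rods meet at a corner, and an axis rod meets a nondegenerate horizon rod at a pole. Placing the point under study at the origin, we consider three local models:
\begin{itemize}
\item[(R)] interior point of an axis rod: $\Phi_0=\diag(\rho_1^{-2},\rho_1^2,1,\dots,1)$, with $\rho_1=r$;
\item[(C)] corner: $\Phi_0=\diag(\rho_1^{-2}\rho_2^{-2},\rho_1^2,\rho_2^2,1,\dots,1)$, with $x+\ii r=\frac12(\rho_1+\ii\rho_2)^2$;
\item[(P)] pole: $\Phi_0=\diag(\rho_1^{-2},\rho_1^2,1,\dots,1)$, with $x+\ii r=\frac12(\rho_1+\ii\rho_2)^2$.
\end{itemize}
Near each point of these three types, the maps constructed in \cite{KWY,KWY2,KKRW} are at bounded distance from the corresponding model. This holds after a constant unimodular change of the $\phi^i$, the addition of constants to the $\chi_i$, and possibly a reflection in $x$. Let $E=\{1\}$ in cases (R) and (P), and $E=\{1,2\}$ in case (C).

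\begin{cor}\label{cor:bh}
Let $n\ge1$ and let \eqref{eq:g} be a vacuum metric for $r>0$. Suppose that, near the origin, $\Phi$ is at bounded distance from one of the models {\rm(R)}, {\rm(C)}, {\rm(P)}. Then there are constants $\lambda_l>0$, $l\in E$, such that $g$ extends to a real analytic Lorentzian metric once each pair $(\rho_l,\phi^l)$, $l\in E$, is replaced by
\[
\big(\rho_l\cos(\phi^l/\lambda_l),\ \rho_l\sin(\phi^l/\lambda_l)\big).
\]
In case {\rm(P)} one first passes to co-rotating angles, and also replaces $(\rho_2,t)$ by Kruskal coordinates.

In particular, if $\phi^l$ has period $2\pi$, the only possible singularity on the corresponding rod is a cone of constant angle $2\pi/\lambda_l$.
\end{cor}

\begin{proof}
In case (R), $\Phi$ is an axisymmetric harmonic map on a domain of $\R^3$. In the other cases $r=\rho_1\rho_2$, and by conformal invariance the equation becomes
\[
\partial_{\rho_1}(\rho_1\rho_2J_{\rho_1})+\partial_{\rho_2}(\rho_1\rho_2J_{\rho_2})=0 .
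\]
So $\Phi(|y_1|,|y_2|)$ is a harmonic map on a domain of $\R^4$. After a dilation, Theorem \ref{teo:2} applies in every case, with $W_2=0$ in case (P).

Let $s_l:=\rho_l^2$. Let $\cA$ be the ring of germs at $0$ of analytic functions of $(x,s_1)$ in case (R), and of $(s_1,s_2)$ otherwise. Then $S:=\Phi_0^{-1}\Phi$ has entries in $\cA$ and $\det S=1$. Hence
\begin{equation}\label{eq:K}
K_l:=\rho_lJ_{\rho_l}=2S^{-1}W_lS+2s_lS^{-1}\partial_{s_l}S\in\cA,\qquad
\tr K_l^2\in4\tr W_l^2+s_l\cA .
\end{equation}
Note that $\tr W_l^2=2$ for $l\in E$.

\step{Step 1. The coefficients $F$ and $b$.}
We have $f^{-1}=\Phi_{00}=H_{00}\prod_{l\in E}s_l^{-1}$, with $H_{00}\in\cA$ positive, and $F_{ij}=\Phi_{ij}-\Phi_{0i}\Phi_{0j}/\Phi_{00}$. By \eqref{eq:analytic}, $F_{ij}\in\cA$, and it is divisible by $s_l$ for each $l\in E\cap\{i,j\}$. Moreover $F_{ll}=s_lB_l$, where $B_l=H_{ll}>0$ on $\{s_l=0\}$. At the origin, the block of $F$ with indices outside $E$ equals that of $H$, so it is positive definite.

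Up to sign, $db^i$ is the $(i,0)$ entry of $K_1dx-\frac12J_xds_1$ in case (R), where $J_x=S^{-1}\partial_xS$. In the other cases it is the $(i,0)$ entry of $\frac12(K_1ds_2-K_2ds_1)$. These closed forms have coefficients in $\cA$, so $b^i\in\cA$.

\step{Step 2. The conformal factor on a rod.}
In case (R), \eqref{eq:quad} and \eqref{eq:K} give $\nu=\log r+\tilde\nu$ with $\tilde\nu\in\cA$. So $A:=f^{-1}e^{2\nu}=H_{00}e^{2\tilde\nu}\in\cA$. On $\{s_1=0\}$ the matrix $S$ is block triangular, and its diagonal blocks of weights $-1$ and $1$ are $H_{00}$ and $H_{11}$. There we have
\[
\partial_x\tilde\nu=\frac12\tr\big(W_1(\partial_xS)S^{-1}\big)=\frac12\,\partial_x\log\frac{H_{11}}{H_{00}} .
\]
Hence $A=\lambda_1^2B_1$ on $\{s_1=0\}$, for a constant $\lambda_1>0$.

\step{Step 3. The conformal factor at corners and poles.}
The second equation in \eqref{eq:quad} can be written as $8\,\partial r\,\partial\nu=r\tr((\Phi^{-1}\partial\Phi)^2)$, where $\partial$ is the complex derivative in any conformal coordinate. In the coordinate $\rho_1+\ii\rho_2$ this gives
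\begin{equation}\label{eq:nu}
16\,d\nu=\tr K_1^2\,\frac{ds_1}{s_1}+\tr K_2^2\,\frac{ds_2}{s_2}-q\,\frac{d(s_1+s_2)}{s_1+s_2},\qquad q:=\tr\big((K_1-K_2)^2\big)\in\cA .
\end{equation}
By \eqref{eq:K}, the first two terms equal $8\sum_{l\in E}d\log s_l+\eta$, for a form $\eta$ with coefficients in $\cA$. Taking the exterior derivative of \eqref{eq:nu}, we find
\[
dq\wedge d(s_1+s_2)=(s_1+s_2)\,d\eta .
\]
By analyticity this identity holds in a full neighborhood of $s=0$. So $q$ is constant on the line $s_1+s_2=0$. Since $q(0)=4\tr((W_1-W_2)^2)=8$, we get $q\in8+(s_1+s_2)\cA$. Therefore
\[
e^{2\nu}=\frac{e^{2\tilde\nu}}{s_1+s_2}\prod_{l\in E}s_l,\qquad\tilde\nu\in\cA .
\]
As $dr^2+dx^2=(s_1+s_2)(d\rho_1^2+d\rho_2^2)$, the first term of \eqref{eq:g} equals $A(d\rho_1^2+d\rho_2^2)$, where again $A:=H_{00}e^{2\tilde\nu}\in\cA$. Step 2 applies at the interior points of the adjacent axis rods. It shows that $A=\lambda_l^2B_l$ on $\{s_l=0\}$ for $l\in E$, with constants $\lambda_l>0$.

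\step{Step 4. Extension of the metric.}
For $l\in E$ let $\vartheta_l=\phi^l/\lambda_l$. The function $s_l$ and the form $s_l\,d\vartheta_l$ are analytic in the Cartesian coordinates of the statement, and
\[
A\,d\rho_l^2+F_{ll}(d\phi^l)^2=A\,(d\rho_l^2+s_l\,d\vartheta_l^2)+\frac{\lambda_l^2B_l-A}{s_l}\,(s_l\,d\vartheta_l)^2 .
\]
The quotient belongs to $\cA$. By Step 1, in every other term of \eqref{eq:g} the form $d\phi^l$ comes with a factor $s_l$. In cases (R) and (C) we also have $f^{-1}r^2=H_{00}>0$. Thus $g$ is analytic, and it is Lorentzian at the origin.

In case (P), $f^{-1}r^2=s_2H_{00}$ and $K_2\in s_2\cA$. By Step 1 and \eqref{eq:nu}, $b$ and $\tilde\nu$ are constant on $\{s_2=0\}$. Replacing $\phi^i$ by $\phi^i+b^i(0)t$, we may assume $b\in s_2\cA$. With $\kappa_0:=e^{-\tilde\nu(0)}$ we have $H_{00}-\kappa_0^2A\in s_2\cA$. In the Kruskal coordinates $X=\rho_2\cosh(\kappa_0t)$ and $T=\rho_2\sinh(\kappa_0t)$, both $s_2=X^2-T^2$ and $\kappa_0s_2\,dt=X\,dT-T\,dX$ are analytic. So the forms $b^idt$ are analytic, and so is
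\[
A\,d\rho_2^2-s_2H_{00}\,dt^2=A\,(dX^2-dT^2)-\frac{H_{00}-\kappa_0^2A}{s_2}\,(s_2\,dt)^2 .
\]
Hence $g$ is analytic and Lorentzian near the origin in this case too.
\end{proof}

\end{document}
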